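# A short proof of $C^{3/5}$ cusp formation for the regularized Saint-Venant equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Kwon and Shim proved that a class of smooth solutions of the regularized Saint-Venant system forms a cusp of sharp Hölder regularity $C^{3/5}$ at a single point, and they found the blow-up rates of the higher Hölder seminorms. We give a short proof of their theorem under fewer hypotheses. Along the fast characteristics, the slope is the logarithmic derivative of a solution of a linear ODE. We show that this solution is uniformly convex in the characteristic label when it first vanishes. This gives a two-sided pointwise bound on the slope, from which the theorem follows.

## 1. Introduction

### 1.1. The equations

The regularized Saint-Venant (rSV) system of Clamond and Dutykh [CD], with its parameters set to one, is
$$
h_t+(hu)_x=0,\qquad u_t+uu_x+h_x=-\mathcal I_h^{-1}\partial_x\big(2h^3u_x^2-\tfrac12h^2h_x^2\big),
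$$
where $\mathcal I_hv=hv-(h^3v_x)_x$. As in [KKS], put $w=u+2\sqrt h$ and $z=u-2\sqrt h$, and take $\frac34t$ as the new time variable. Write
$$
P=w_x,\quad R=z_x,\quad \lambda_+=w+\tfrac13z,\quad \lambda_-=z+\tfrac13w,\quad D_\pm=\partial_t+\lambda_\pm\partial_x .
$$
The system becomes
$$
D_+w=D_-z=F,\qquad F=-\mathcal I_h^{-1}\partial_x(h^3N),\qquad N=\tfrac12P^2+\tfrac53PR+\tfrac12R^2. \tag{1}
$$
We call the integral curves of $D_+$ and $D_-$ the *fast* and *slow* characteristics.

Fix $h_*>0$. Let $U=(w-2\sqrt{h_*},\,z+2\sqrt{h_*})$ and
$$
E=\frac12\int_{\mathbb R}\big(hu^2+(h-h_*)^2+h^3u_x^2+h^2h_x^2\big)\,dx .
$$
The data $(w_0,z_0)$ are given at $t=-\varepsilon$. We call them *admissible* if
$$
U_0\in H^5(\mathbb R),\qquad \inf(w_0-z_0)>0,\qquad E\le h_*^3/6 .
$$

The only result on rSV that we quote is the local theory of Liu, Pego and Pu, which is also the starting point of [KKS].

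**Local theory** [LPP, Theorem 3.1 and Corollary 4.2]. *For admissible data, (1) has a unique maximal solution with $\inf_x(w-z)>0$ at each time and*
$$
U\in C([-\varepsilon,T_*);H^5)\cap C^1([-\varepsilon,T_*);H^4). \tag{2}
$$
*The energy $E$ is conserved. If $T_*<\infty$, then $\limsup_{t\uparrow T_*}\|(P,R)(t)\|_\infty=\infty$.*

### 1.2. Results

Let $\overline W$ be the Hunter–Saxton profile used in [KKY, KKS]. It is the smooth odd solution of
$$
\big(1+\tfrac12\overline W'\big)\overline W'+\big(\overline W+\tfrac52y\big)\overline W''=0,\qquad \overline W(y)=-2y+\tfrac{128}3y^3+O(y^5)\ \text{ as }y\to0. \tag{3}
$$

**Theorem 1.** *Fix $h_*,C_1>0$. There is $\varepsilon_0>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$, and let the data be admissible and satisfy*
$$
w_0'(0)=-2\varepsilon^{-1},\qquad w_0''(0)=0,\qquad w_0'''(0)=256\,\varepsilon^{-6}, \tag{A1}
$$
$$
\|w_0'\|_\infty\le2\varepsilon^{-1},\quad \|w_0^{(4)}\|_\infty\le C_1\varepsilon^{-17/2},\quad \|z_0'\|_\infty\le h_*^{-1/2},\quad \|z_0''\|_\infty\le1, \tag{A2}
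$$
$$
\big|\varepsilon w_0'(\varepsilon^{5/2}y)-\overline W'(y)\big|\le\frac{y^2}{3000(1+y^2)}\qquad(y\in\mathbb R). \tag{A3}
$$
*Then $T_*<\infty$, and the solution (2) belongs to $C^4(\mathbb R\times[-\varepsilon,T_*))$ and blows up in $C^1$ at time $T_*$. There is a point $x_*$ such that, for every bounded open $\Omega\subset\mathbb R$ and every $\alpha\in(\frac35,1]$:*

1. *$\sup_{t<T_*}[w(t)]_{C^{3/5}(\mathbb R)}<\infty$.*
2. *As $t\uparrow T_*$, the seminorm $[w(t)]_{C^\alpha(\Omega)}$ tends to infinity if $x_*\in\Omega$, and stays bounded if $x_*\notin\overline\Omega$.*
3. *If $x_*\in\Omega$, then $[w(t)]_{C^\alpha(\Omega)}$ is comparable to $(T_*-t)^{-(5\alpha-3)/2}$ for $t$ near $T_*$, with constants independent of $t$.*
4. *$\sup_{t<T_*}\|z(t)\|_{C^1(\mathbb R)}<\infty$.*

This contains the main theorem of Kim, Kwon and Shim [KKS, Theorem 1.2]. They assume admissibility and (A1)–(A3). They also assume $L^2$ bounds on $w_0'',w_0''',w_0^{(4)}$, uniform bounds on $z_0,z_0''',z_0^{(4)}$, and three spatial decay conditions on $w_0'$ and $z_0'$. We need none of these further assumptions.

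We deduce Theorem 1 from a statement that involves no profile. Its main hypothesis is that $w_0'$ has a narrow, nondegenerate global minimum. Let $I=[-1,1]$.

**Theorem 2.** *Fix $h_*>0$ and $K\ge2$, and let $\varepsilon>0$ be small in terms of $h_*$ and $K$. Let $0<\ell\le\varepsilon^2$. For admissible data put $m(a)=-\frac\varepsilon2w_0'(\ell a)$, and assume:*

- **(H1)** *$|m|\le K$, $|z_0'|\le K$ and $|z_0''|\le K\varepsilon^{-2}$ on $\mathbb R$.*
- **(H2)** *$m(0)=1$ and $m'(0)=0$. On $I$ we have $m\ge1/K$ and $1/K\le-m''\le K$.*
- **(H3)** *$m(a)\le1-1/K$ for $|a|\ge1$.*

*Then $|T_*|\le C\varepsilon^2$ and $|w|+|z|+|z_x|\le C$. There is a fast characteristic $\xi(t)$ such that, for $-\varepsilon\le t<T_*$,*
$$
\begin{aligned}
-w_x(x,t)&\asymp\frac1{T_*-t+\varepsilon\,\ell^{-2/5}|x-\xi(t)|^{2/5}}&&\text{if }|x-\xi(t)|\le c\ell,\\
|w_x(x,t)|&\le C/\varepsilon&&\text{if }|x-\xi(t)|\ge c\ell .
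\end{aligned}\tag{4}
$$

Here and in Sections 3–5, the positive constants $c,C$ and those implicit in $O(\cdot)$ and $\asymp$ depend only on $h_*$ and $K$. The notation $A\asymp B$ means $cB\le A\le CB$.

### 1.3. Previous work and what is new

Liu, Pego and Pu [LPP] proved gradient blow-up with $z_x$ bounded for a class of data, and predicted the exponent $3/5$ heuristically.

To my knowledge, the only previous proof of the sharp regularity for rSV is that of [KKS], which builds on work of Kim, Kwon and Yoon [KKY] on the Camassa–Holm equation. It uses self-similar variables with three modulation functions and nine bootstrap assumptions. It estimates four derivatives of both $w$ and $z$, and it needs profile inequalities, weighted maximum principles and Green function bounds. The later paper [KKS2] turns this modulated bootstrap into a general framework, in which the model-specific estimates must still be verified.

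Characteristic coordinates have been used to describe cusps for other equations. Bressan, Huang and Yu [BHY] treat generic solutions of the variational wave equation. Armstrong, Chen, Huang and Shen [ACHS] and Kim and Kwon [KK] treat scalar equations of Hunter–Saxton and Camassa–Holm type. These results do not cover the rSV system.

We borrow the following ideas, and prove everything we use from them.

- A quadratic zero in the characteristic label produces the exponent $3/5$ [BHY, ACHS, KK].
- For the Hunter–Saxton equation, the square root of the Jacobian of the flow is affine in time [HS].
- The quantity $\int P^2dt$ is bounded on slow characteristics, and this bounds $R$ [LPP]. We obtain it from an energy flux, as is customary for the variational wave equation [GHZ].
- A label derivative of a slow variable can be exchanged for a derivative along the fast flow, as in the work of Neal, Shkoller and Vicol on the Euler equations [NSV].

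The new contribution is the proof, together with the weaker hypotheses and the two-sided bound (4). Two observations make it short. First, the cubic term $P^3$ cancels in the equation for $D_+R$, so the same flux bound also controls $D_+R$. Second, the one second derivative of $R$ that appears can be removed by an integration by parts in time, so it never has to be estimated.

## 2. Regularity and basic identities

We first check that $(w,z)$ is $C^4$ in $(x,t)$. This also justifies all the differentiations below.

Let $2\le k\le5$, and let $U\in H^k$ satisfy $\inf(w-z)>0$. The operator $\mathcal I_h:H^k\to H^{k-2}$ is invertible, by the Lax–Milgram lemma and the identity $(h^3v_x)_x=hv-\mathcal I_hv$. Since $h=(w-z)^2/16$, both this operator and $\partial_x(h^3N)\in H^{k-2}$ depend polynomially on $U$. Thus (1) has the form $U_t=\mathcal R(U)$, where $\mathcal R$ is smooth from an open subset of $H^k$ into $H^{k-1}$. By induction from (2), $U\in C^j([-\varepsilon,T_*);H^{5-j})$ for $j\le4$. Sobolev embedding gives the claim.

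Set
$$
\sigma=\lambda_+-\lambda_-=\tfrac83\sqrt h,\qquad f=N-F_x,\qquad Q=\tfrac12P^2+\tfrac43PR-\tfrac12R^2 .
$$
Differentiating (1) in $x$ gives
$$
D_+P=-\tfrac12P^2+\tfrac43PR+\tfrac12R^2-f,\qquad D_-R=Q-f. \tag{5}
$$
Since $D_+-D_-=\sigma\partial_x$, we have $D_-w=F-\sigma P$ and $D_+z=F+\sigma R$. Hence
$$
D_+h=-\tfrac43hR,\qquad D_-h=-\tfrac43hP,\qquad \sigma h_x=\tfrac43h(P-R), \tag{6}
$$
$$
[D_-,D_+]=(D_-\lambda_+-D_+\lambda_-)\,\partial_x=-(P+R)\,\sigma\partial_x. \tag{7}
$$
Finally, the definition of $F$ says that
$$
(h^3f)_x=-hF,\qquad\text{that is,}\qquad f_x=-\frac F{h^2}-\frac{4f}{\sigma}(P-R). \tag{8}
$$

## 3. Bounds from the energy

In Sections 3–5 we assume the hypotheses of Theorem 2. We work on $-\varepsilon\le t<\min(T_*,\varepsilon)$. Section 5 shows that this is the whole lifespan.

**Lemma 3.** *We have $h\asymp1$ and*
$$
|w|+|z|+|F|+|f|+|R|\le C,\qquad |D_+R|\le C\varepsilon^{-2}.
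$$

*Proof.* **Step 1: the amplitudes and the nonlocal terms.** As in [LPP], at every point $x$,
$$
\tfrac13(h-h_*)^2(2h+h_*)=\Big(\int_{-\infty}^x-\int_x^\infty\Big)(h-h_*)hh_x\,dx'\le E\le\tfrac16h_*^3 .
$$
So $|h-h_*|\le h_*/\sqrt2$. The energy then bounds $\|u\|_{H^1}$ and $\|h_x\|_2$. It therefore bounds $\|w\|_\infty$, $\|z\|_\infty$, $\|P\|_2$, $\|R\|_2$ and $\|N\|_1$.

Put $g=h^3f\in H^1$. Multiply $f+F_x=N$ by $g$, integrate by parts, and use $g_x=-hF$:
$$
\int\big(h^{-3}g^2+h^{-1}g_x^2\big)dx=\int Ng\,dx\le C\|g\|_\infty\le C\|g\|_{H^1}.
$$
Thus $\|g\|_{H^1}\le C$, which bounds $\|f\|_2$, $\|f\|_\infty$ and $\|F\|_2$. Also,
$$
|F(x)|\le\int_x^{x+1}\big(|F|+|N-f|\big)dx'\le C .
$$

**Step 2: the energy flux and the bound on $R$.** By (5) and (6),
$$
\begin{aligned}
\partial_t(h^3P^2)+\partial_x(\lambda_+h^3P^2)&=h^3(PR^2-P^2R-2Pf),\\
\partial_t(h^3R^2)+\partial_x(\lambda_-h^3R^2)&=h^3(P^2R-PR^2-2Rf).
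\end{aligned}
$$
Add these identities and integrate to the right of a slow characteristic $Y(t)$:
$$
\frac d{dt}\int_{Y(t)}^\infty h^3(P^2+R^2)\,dx=(\sigma h^3P^2)(Y(t),t)-2\int_{Y(t)}^\infty h^3(P+R)f\,dx .
$$
Both spatial integrals are bounded by Step 1. Integrating in time gives
$$
\int P^2(Y(t),t)\,dt\le C\qquad\text{on every slow characteristic.} \tag{9}
$$

By (5), $|D_-R|\le2P^2+2R^2+C$. So (9) and (H1) give
$$
|R|\le C_0+2\int_{-\varepsilon}^tR^2\,dt'
$$
along $Y$, with $C_0=C_0(h_*,K)$. The time interval has length at most $2\varepsilon$. Hence, if $16\varepsilon C_0<1$, then $|R|$ can never reach $2C_0$. Since $\lambda_-$ is bounded, every point lies on a slow characteristic issuing from $t=-\varepsilon$. Thus $|R|\le C$ everywhere.

**Step 3: the bound on $D_+R$.** Let
$$
\rho=D_+R+f=Q+\sigma R_x .
$$
We add $f$ so that no time derivative of the nonlocal term will appear. By (5) and (7),
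$$
\begin{aligned}
D_-\rho&=D_+(Q-f)+D_-f-(P+R)\sigma R_x\\
&=D_+Q-\sigma f_x-(P+R)(\rho-Q).
\end{aligned}
$$
Substituting $D_+Q=(P+\frac43R)D_+P+(\frac43P-R)(\rho-f)$ gives
$$
D_-\rho=\big(\tfrac13P-2R\big)\rho+\Big[\big(P+\tfrac43R\big)D_+P+(P+R)Q\Big]-\big(\tfrac43P-R\big)f-\sigma f_x .
$$
Since $R$ and $f$ are bounded,
$$
D_+P=-\tfrac12P^2+O(1+|P|),\qquad Q=\tfrac12P^2+O(1+|P|).
$$
So the $P^3$ terms in the bracket cancel, and the bracket is $O(1+P^2)$. By (8), $f_x=O(1+|P|)$. Therefore
$$
|D_-\rho|\le C(1+P^2)(1+|\rho|).
$$
Initially $\rho=Q+\sigma z_0''=O(\varepsilon^{-2})$ by (H1). Gronwall's inequality and (9) give $|\rho|\le C\varepsilon^{-2}$, and hence $|D_+R|\le C\varepsilon^{-2}$. ∎

## 4. A linear ODE on the fast characteristics

Write $t=-\varepsilon+\varepsilon\tau$, so that $0\le\tau<2$. Let $X(a,\tau)$ be the fast characteristic with $X(a,0)=\ell a$. Since $\lambda_+$ is bounded and $C^4$, the map $X(\cdot,\tau)$ is an increasing diffeomorphism of $\mathbb R$. Regard all quantities as functions of $(a,\tau)$, and put $J=X_a$. Then
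$$
\partial_\tau=\varepsilon D_+,\qquad \partial_a=J\partial_x,\qquad J_\tau=\varepsilon\big(P+\tfrac13R\big)J .
$$

Define
$$
\phi=\exp\Big(\frac\varepsilon2\int_0^\tau P\,d\tau'\Big)>0,\qquad \psi=\phi_\tau,\qquad\text{so that}\qquad P=\frac{2\psi}{\varepsilon\phi}. \tag{10}
$$
Since $\psi_\tau=\frac12\varepsilon^2(D_+P+\frac12P^2)\phi$, the Riccati equation for $P$ in (5) becomes linear:
$$
\phi_\tau=\psi,\qquad \psi_\tau=\tfrac43\varepsilon R\psi+\tfrac14\varepsilon^2(R^2-2f)\phi,\qquad (\phi,\psi)|_{\tau=0}=(1,-m). \tag{11}
$$

By (6), $(h^{1/4}J)_\tau=\varepsilon P\,h^{1/4}J$, and $\phi^2$ satisfies the same equation. With $\gamma=(h|_{\tau=0}/h)^{1/4}\asymp1$, it follows that
$$
J=\ell\gamma\phi^2,\qquad JP=\frac{2\ell}{\varepsilon}\gamma\phi\psi,\qquad JP^2=\frac{4\ell}{\varepsilon^2}\gamma\psi^2. \tag{12}
$$
These formulas contain no negative power of $\phi$, so the Jacobian absorbs two powers of the slope.

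**Lemma 4.** *For all $a\in\mathbb R$,*
$$
\phi=1-\tau m+O(\varepsilon),\qquad \psi=-m+O(\varepsilon). \tag{13}
$$
*For $a\in I$, the first two $a$-derivatives of both error terms are also $O(\varepsilon)$.*

*Proof.* Since $R$, $f$ and $m$ are bounded, (13) follows from (11) and Gronwall's inequality.

**First derivative.** By (12), (13) and $\ell\le\varepsilon^2$, the three quantities
$$
\varepsilon^{-2}J,\qquad \varepsilon^{-1}JP,\qquad JP^2 \tag{14}
$$
are $O(1)$. From (6), (8) and $F_x=N-f$ we get
$$
h_a=\frac{4h}{3\sigma}J(P-R),\qquad F_a=J(N-f),\qquad f_a=-\frac{JF}{h^2}-\frac{4f}{\sigma}J(P-R). \tag{15}
$$
The identity $\sigma R_x=D_+R-D_-R$ reads
$$
R_a=\mu R_\tau+B,\qquad \mu=\frac J{\varepsilon\sigma},\qquad B=\frac{J(f-Q)}\sigma . \tag{16}
$$
Here $\mu=O(\varepsilon)$, while $R_\tau=\varepsilon D_+R=O(\varepsilon^{-1})$ by Lemma 3. Since $N$ and $Q$ are quadratic in $P$, the bounds on (14) give
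$$
h_a,\ F_a,\ f_a,\ R_a=O(1). \tag{17}
$$

Differentiating (11) in $a$ now gives
$$
\partial_\tau\phi_a=\psi_a,\qquad \partial_\tau\psi_a=O(\varepsilon)\big(1+|\phi_a|+|\psi_a|\big),
$$
with initial values $(0,-m')$. On $I$ we have $|m'|\le K$ by (H2). Gronwall's inequality yields $\psi_a=-m'+O(\varepsilon)$ and $\phi_a=-\tau m'+O(\varepsilon)$ there.

**Second derivative.** Let $a\in I$. We now know that $\phi_a$, $\psi_a$ and $\gamma_a$ are $O(1)$. By (12), the $a$-derivatives of the quantities (14) are $O(1)$. Differentiating the formulas for $f_a$, $B$ and $\mu$ in (15) and (16), and using (17), we obtain
$$
f_{aa}=O(1),\qquad B_a=O(1),\qquad \mu_a=O(\varepsilon).
$$
Also $\mu_\tau=O(\varepsilon)$, because $J_\tau=O(\varepsilon^2)$ by (14) and $h_\tau=O(\varepsilon)$ by (6). Differentiating (16) gives
$$
R_{aa}=\mu\,\partial_\tau R_a+\mu_aR_\tau+B_a=\mu\,\partial_\tau R_a+O(1). \tag{18}
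$$

Now differentiate (11) twice in $a$ and isolate $R_{aa}$:
$$
\partial_\tau\psi_{aa}=\varepsilon\beta R_{aa}+O(\varepsilon)\big(1+|\phi_{aa}|+|\psi_{aa}|\big),\qquad \beta=\tfrac43\psi+\tfrac12\varepsilon R\phi .
$$
Both $\beta$ and $\beta_\tau$ are $O(1)$, by (11) and $\varepsilon R_\tau=O(1)$. So (18), an integration by parts and (17) give
$$
\int_0^\tau\beta R_{aa}\,d\tau'=\Big[\beta\mu R_a\Big]_0^\tau-\int_0^\tau(\beta\mu)_\tau R_a\,d\tau'+O(1)=O(1).
$$
Consequently
$$
|\psi_{aa}+m''|\le C\varepsilon+C\varepsilon\int_0^\tau\big(|\phi_{aa}|+|\psi_{aa}|\big)d\tau',\qquad \phi_{aa}=\int_0^\tau\psi_{aa}\,d\tau'.
$$
Since $|m''|\le K$ on $I$, Gronwall's inequality gives $\psi_{aa}=-m''+O(\varepsilon)$ and $\phi_{aa}=-\tau m''+O(\varepsilon)$. ∎

## 5. Proof of Theorem 2

Write $T_*=-\varepsilon+\varepsilon\tau_*$. We have $0<\phi(0,\tau)=1-\tau+O(\varepsilon)$ for all $\tau<\min(\tau_*,2)$. This forces $\tau_*\le1+C\varepsilon<2$. So Lemmas 3 and 4 hold on the whole lifespan, and in particular $|w|+|z|+|z_x|\le C$. By (13), (H2) and (H3), for small $\varepsilon$,
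$$
-\psi\asymp1\quad\text{on }I,\qquad\qquad \phi\ge\frac1{2K}\ \text{ and }\ |P|\le\frac C\varepsilon\quad\text{for }|a|\ge1. \tag{19}
$$

**The zero of $\phi$.** Since $\psi=\phi_\tau$ is bounded in $C^2(I)$, the function $\phi(\cdot,\tau)$ converges in $C^2(I)$ to some $\phi_*\ge0$ as $\tau\uparrow\tau_*$. By (19), $\phi\ge\phi_*$ on $I$.

If $\phi_*$ had no zero in $I$, then $P$ would be bounded, by (10) and (19). As $R$ is bounded, this would contradict the continuation criterion. So $\phi_*(a_*)=0$ for some $a_*\in I$, and $a_*$ is an interior point by (19).

By (H2), $m\le1$ on $I$, so (13) at $a_*$ gives $\tau_*\ge1-C\varepsilon$. Hence $|T_*|\le C\varepsilon^2$, and
$$
\phi_*''=-\tau_*m''+O(\varepsilon)\asymp1\quad\text{on }I .
$$
Since $a_*$ is an interior minimum, Taylor's theorem gives $\phi_*(a)\asymp(a-a_*)^2$. Put $s=\tau_*-\tau$ and $\eta=|a-a_*|$. Using (19) again,
$$
\phi(a,\tau)=\phi_*(a)-\int_\tau^{\tau_*}\psi\,d\tau'\asymp s+\eta^2\qquad(a\in I). \tag{20}
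$$

**Return to $x$.** Let $\xi(t)=X(a_*,\tau)$, and let $x=X(a,\tau)$ with $a\in I$. By (12) and (20),
$$
\frac{|x-\xi(t)|}\ell\asymp\int_0^\eta(s+r^2)^2\,dr\asymp s^2\eta+\eta^5. \tag{21}
$$
Since $s^2\eta\le s^{5/2}+\eta^5$, this implies
$$
s+\Big(\frac{|x-\xi(t)|}{\ell}\Big)^{2/5}\asymp s+\eta^2\asymp\phi .
$$
By (10) and (19), $-w_x\asymp1/(\varepsilon\phi)$. As $\varepsilon s=T_*-t$, the first estimate in (4) holds on the whole interval $X(I,\tau)$.

We have $1/(2K)\le\phi_*(\pm1)\le C(\pm1-a_*)^2$. So, by (21), the interval $X(I,\tau)$ contains $\{|x-\xi(t)|\le c\ell\}$ for some $c>0$. The second estimate in (4) follows from the first inside $X(I,\tau)$, and from (19) outside it. ∎

## 6. Proof of Theorem 1

**The profile.** We need one elementary fact:
$$
2+\overline W'(y)\ge\min(1,y^2). \tag{22}
$$
By symmetry, take $y>0$. Put $b=2+\overline W'$ and $A=\overline W+\frac52y$. Then (3) reads
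$$
Ab'=\tfrac12b(2-b),\qquad A'=\tfrac12+b,
$$
with $b\sim128y^2$ and $A\sim y/2$ as $y\to0$. The values $0$ and $2$ are equilibria of the equation for $b$. Hence $0<b<2$ and $A\ge y/2$ for all $y>0$. Logarithmic differentiation shows that $bA^{-2}(2-b)^{-5}$ is constant, and letting $y\to0$ gives
$$
b=16A^2(2-b)^5. \tag{23}
$$
If $b\le1$, this yields $b\ge4y^2$. This proves (22).

**The hypotheses of Theorem 2.** Let
$$
\theta=\min\Big(\frac1{16},\frac{128}{C_1}\Big),\qquad \ell=\theta\varepsilon^{5/2},\qquad v(y)=\varepsilon w_0'(\varepsilon^{5/2}y),
$$
so that $m(a)=-\frac12v(\theta a)$. By (A1) and (A2), we have $v(0)=-2$, $v'(0)=0$, $v''(0)=256$ and $|v'''|\le C_1$. Thus $m(0)=1$, $m'(0)=0$, and on $I$,
$$
64\theta^2\le-m''\le192\theta^2,\qquad m\ge1-96\theta^2\ge\tfrac12 .
$$
By (A3) and (22), $2+v(y)\ge\frac12\min(1,y^2)$. So $m(a)\le1-\theta^2/4$ for $|a|\ge1$. Together with (A2), this verifies (H1)–(H3) for some $K=K(h_*,C_1)$.

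Theorem 2 now gives $T_*<\infty$, blow-up of $w_x$, and assertion 4. The $C^4$ regularity was proved in Section 2. Since $\dot\xi=\lambda_+$ is bounded, the limit $x_*=\lim_{t\uparrow T_*}\xi(t)$ exists.

From here on, constants may depend on $\varepsilon$, $\alpha$ and $\Omega$, but not on $t$. Put $\delta=T_*-t$. By (4),
$$
|w_x(x,t)|\le C+\frac C{\delta+|x-\xi(t)|^{2/5}}\qquad(x\in\mathbb R). \tag{24}
$$

**Upper bounds.** Let $r=|x-x'|$. The integral of $|\cdot-\xi|^{-2/5}$ over an interval of length $r$ is at most $Cr^{3/5}$. So (24) gives $|w(x,t)-w(x',t)|\le Cr^{3/5}$ for $r\le1$. The same bound holds for $r\ge1$ because $w$ is bounded. This proves assertion 1.

By (24) we also have $|w_x|\le C/\delta$. With $\nu=(5\alpha-3)/2\in(0,1]$, the two bounds give
$$
|w(x,t)-w(x',t)|\le C\,(r^{3/5})^{1-\nu}(r/\delta)^\nu=C\,r^\alpha\delta^{-\nu}.
$$
This is the upper bound in assertion 3.

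**Lower bound.** Suppose $x_*\in\Omega$. For small $\delta$, the points $\xi(t)$ and $\xi(t)+\delta^{5/2}$ lie in $\Omega$, and (4) gives $-w_x\ge c/\delta$ between them. Hence
$$
[w(t)]_{C^\alpha(\Omega)}\ge c\,\delta^{3/2}\delta^{-5\alpha/2}=c\,\delta^{-\nu}.
$$
This completes assertion 3 and proves the first half of assertion 2.

**Away from $x_*$.** Suppose $d=\operatorname{dist}(x_*,\Omega)>0$. For $t$ near $T_*$, (24) bounds $w_x$ uniformly on the set $\{|x-x_*|\ge d/2\}$. Two points of $\Omega$ at distance less than $d/2$ are joined by a segment in this set, so their Hölder quotient is bounded. For all other pairs the quotient is bounded because $w$ is bounded. This proves the second half of assertion 2. ∎

## 7. Complement: the self-similar limit

This section is not needed for Theorem 1. It shows that the self-similar profile can be read off from the same ODE.

**Proposition 5.** *Under the hypotheses of Theorem 2, there is $\kappa>0$ such that, locally uniformly in $y$,*
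$$
(T_*-t)\,w_x\big(\xi(t)+(T_*-t)^{5/2}y,\ t\big)\longrightarrow\overline W'(\kappa y)\qquad\text{as }t\uparrow T_* .
$$

*Proof.* Write $b=2\zeta^2/(1+\zeta^2)$, where $\zeta$ has the sign of $y$. Then (23) gives $A=\zeta(1+\zeta^2)^2/16$, and the equation for $b$ becomes $\zeta'=8(1+\zeta^2)^{-2}$. We obtain the following parametrization, which also appears in [KKS2]:
$$
\overline W'\big(\tfrac18S(\zeta)\big)=-\frac2{1+\zeta^2},\qquad S(\zeta)=\int_0^\zeta(1+r^2)^2\,dr .
$$

By Section 4, $\psi$ and $\gamma$ are Lipschitz on $I\times[0,\tau_*)$. So they have limits $-p<0$ and $\gamma_*>0$ at $(a_*,\tau_*)$. Put $k=(2p/\phi_*''(a_*))^{1/2}$ and $a=a_*+k\sqrt s\,\zeta$. The identity in (20) and Taylor's theorem give
$$
\phi=ps(1+\zeta^2)+o(s)\qquad\text{as }s\to0,
$$
locally uniformly in $\zeta$. By (10) and (12),
$$
(T_*-t)\,w_x\to-\frac2{1+\zeta^2},\qquad \frac{X(a,\tau)-\xi(t)}{(T_*-t)^{5/2}}\to\frac{\ell\gamma_*p^2k}{\varepsilon^{5/2}}\,S(\zeta),
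$$
again locally uniformly. In the second relation, the left side is increasing in $\zeta$ and the limit is an increasing homeomorphism of $\mathbb R$. So the inverse maps also converge locally uniformly. The claim follows with $\kappa=\varepsilon^{5/2}/(8\ell\gamma_*p^2k)$. ∎
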